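\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\RT}[1]{\langle #1\rangle^{RT}_{\calC}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title[Quantum invariants on restricted topologies via two Dehn twists]{Hardness of quantum invariants on 3-manifolds with restricted topology via two Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quantum invariants of 3-manifolds are usually hard to compute.
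Ennes and Maria showed that they stay hard on hyperbolic manifolds that have no incompressible surface of low genus and are given by strongly irreducible Heegaard diagrams.
We give a short proof of their polynomial time reduction.
Each of the two handlebodies is twisted about a curve of its own, and the Hempel distance of the result is bounded from below by elementary estimates in the hyperbolic plane.
The reduction returns one diagram rather than three candidates, and it preserves the genus of the diagram and the first homology along with the Reshetikhin--Turaev invariant.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{modular category} $\calC$ assigns to every closed oriented 3-manifold $M$ a complex number $\RT{M}$, its \emph{Reshetikhin--Turaev (RT) invariant}~\cite{turaev}.
Quantum invariants of this kind are given by finite formulas, yet evaluating them is typically \#\texttt{P}-hard~\cite{galindo}, and in many cases so is approximating them~\cite{alagic,kuperberg}.

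It is natural to ask whether topological assumptions on the input make the problem easier.
For knots, Samperton~\cite{samperton} showed that hyperbolicity does not, by using Vafa's theorem~\cite{vafa} to insert twists that the invariant cannot detect.
Ennes and Maria~\cite{ennes} carried this strategy over to closed 3-manifolds, where such twists serve to raise the \emph{Hempel distance} of a Heegaard diagram.
Their construction has since been applied to counting group homomorphisms~\cite{weiss}.

The proof in~\cite{ennes} looks for a single twisting curve that suits both handlebodies: it must be far from the meridians of one and cross all the meridians of the other.
This calls for pants decompositions, Starr's criterion~\cite{starr}, two distance theorems of Yoshizawa~\cite{yoshizawa}, and an analysis of three cases that the algorithm does not tell apart.
We keep the general strategy, but give each handlebody its own curve.
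If each curve crosses the meridians of its handlebody with bounded twisting, it is enough for the two curves to be far \emph{from each other} (Proposition~\ref{prop: two twists}).
None of the ingredients just listed is then needed, and the Hempel distance is estimated from textbook facts about surfaces.

We obtain the main theorem of~\cite{ennes} in the form below; Theorem~\ref{th: main} is the detailed version.
Throughout, $\Sigma_g$ is the closed oriented surface of genus $g\geq 2$.

\begin{theorem}\label{th: intro}
Fix a modular category $\calC$ and an integer $k\geq 1$.
A deterministic polynomial time algorithm, uniform in $\calC$, turns any Heegaard diagram $(\Sigma_g,\alpha,\beta)$ of a closed 3-manifold $M$ into a strongly irreducible diagram of a hyperbolic 3-manifold $M'$ such that $\RT{M'}=\RT{M}$ and $M'$ contains no closed orientable incompressible surface of genus at most $2k$.
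The new diagram can be taken of genus $g$ or of genus $g+1$.
\end{theorem}

\begin{remark}
Our tools are known, and we prove the versions that we need.
Lemma~\ref{lm: twisting} collects standard properties of annular projections~\cite{minsky,masurminsky}.
Its last item is Behrstock's inequality~\cite{behrstock}, for which we adapt an argument of Leininger recorded in~\cite{mangahas}.
Doubling distances by Dehn twists appears in~\cite{aougab,ennes,yoshizawa}.
The curve of Proposition~\ref{prop: anchor} is suggested by the cut vertex criterion of Whitehead~\cite{whitehead} and by~\cite{starr}, and bounded twisting of meridians is a general phenomenon~\cite[Theorem~10.1]{masurschleimer}.
What we add is the two-curve argument of Section~\ref{sec: main}.
\end{remark}

Section~\ref{sec: background} gathers the background, Section~\ref{sec: algorithms} gives the auxiliary algorithms, Section~\ref{sec: main} proves the theorem, and Section~\ref{sec: reduction} records its consequence for hardness.

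\section{Background material}\label{sec: background}
Our reference for basic facts on curves and surfaces is~\cite{farb}.

\subsection{Curves and twisting in surfaces}
A \emph{curve} is an essential simple closed curve in $\Sigma_g$, considered up to isotopy, and a \emph{multicurve} is a finite disjoint union of curves.
We write $i$ for the geometric intersection number and $\tau_c$ for the Dehn twist about a (multi)curve $c$.
The \emph{curve graph} has a vertex for each curve and an edge for each pair of distinct disjoint curves; $d$ is its path metric.
We say that $x$ \emph{crosses} $y$ if $i(x,y)>0$, that is, if $d(x,y)\geq 2$.

Fix a hyperbolic metric on $\Sigma_g$, to be used in proofs only, and represent curves by geodesics.
Given a lift $\tilde c$ of a curve $c$, identify the oriented universal cover with the upper half-plane so that $\tilde c$ is the imaginary axis.
Its stabilizer is generated by a map $h(z)=\lambda z$ with $\lambda>1$.
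A geodesic that crosses $\tilde c$ has endpoints $-\lambda^{p}$ and $\lambda^{q}$, and we call $q-p$ its \emph{slope}.
If a curve $x$ crosses $c$, its lifts that cross $\tilde c$ have finitely many slopes, which do not depend on the choice of $\tilde c$ or of coordinates.
For $x$ and $y$ crossing $c$, let $d_c(x,y)$ be the largest absolute difference between a slope of $x$ and a slope of $y$.
This function is symmetric and satisfies the triangle inequality.
We estimate it with two observations.

\begin{itemize}
\item[(S1)] \emph{If geodesics $X$ and $Y$ cross $\tilde c$, and $X$ crosses exactly $r$ of the translates $h^jY$, then their slopes differ by at most $r+1$.}
Indeed, if their parameters are $(p,q)$ and $(p',q')$, then $X$ crosses $h^jY$ exactly when $j$ lies strictly between $p-p'$ and $q-q'$.

\item[(S2)] Call a lift $G$ of a curve a \emph{gate} if it is disjoint from $\tilde c$.
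Distinct lifts of closed geodesics share no endpoint, so $G$ is a semicircle on one side of $\tilde c$.
Since $G$ neither crosses $hG$ nor shares an endpoint with it, \emph{the interval under $G$ has length less than $1$ in the coordinate $\log_\lambda|z|$}.
A geodesic crossing $G$ has an endpoint in this interval.
\end{itemize}

\begin{lemma}\label{lm: twisting}
Let $x$ and $y$ be curves that cross $c$.
\begin{itemize}
\item[(a)] If $i(x,y)=0$, then $d_c(x,y)\leq 1$.
\item[(b)] $d_c(x,y)\leq 2i(x,y)+3$.
\item[(c)] $d_c(x,\tau_c^n(x))\geq |n|-2$ for all $n\in\Z$.
\item[(d)] If $d_c(x,y)>4$, then $x$ crosses $y$ and $d_y(x,c)\leq 4$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (a) is (S1) with $r=0$.
Let $X$ and $Y$ be lifts of $x$ and $y$ crossing $\tilde c$, and let $G_-$ and $G_+$ be the lifts of $c$ that $X$ crosses just before and just after $\tilde c$.
They are gates on opposite sides of $\tilde c$.

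(b) The open segment of $X$ between the gates covers each point of $x$ at most twice, so it crosses at most $2i(x,y)$ translates of $Y$.
A translate meeting the rest of $X$ has an endpoint under $G_-$ or $G_+$, and by (S2) there is at most one such translate per gate.
Now apply (S1).

(c) Lift $\tau_c^n$ so that it is the identity on the region between $G_-$ and $\tilde c$, away from thin strips around the lifts of $c$.
On the region between $\tilde c$ and $G_+$ it then agrees with $h^{\pm n}$.
It therefore sends the endpoints of $X$ to points under $G_-$ and $h^{\pm n}G_+$.
These are the endpoints of a lift of $\tau_c^n(x)$, whose slope, by (S2), differs from that of $X$ by at least $|n|-2$.

(d) By (S1), we can choose $X$ and $Y$ so that $X$ crosses $h^{-1}Y$, $Y$ and $hY$.
Now measure slopes around $y$, using the lift $Y$.
Then $h^{-1}Y$ and $hY$ are gates on opposite sides of $Y$, and both are crossed by $X$ and by $\tilde c$.
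By (S2), the slopes of $X$ and $\tilde c$ differ by at most $2$.
By (a), passing to other lifts of $x$ and $c$ changes each slope by at most $1$.
\end{proof}

In particular, after a large twist about $c$, short paths in the curve graph must pass near $c$.

\begin{corollary}\label{cor: detour}
Let $x,y,c$ be curves, $D\geq 2$, and $n\geq D+2i(x,y)+5$. Then
\[
d(\tau_c^n(x),y)\geq \min\{D,\ d(x,c)+d(c,y)-2\}.
\]
\end{corollary}

\begin{proof}
Take a shortest path from $\tau_c^n(x)$ to $y$, of length $\ell$.
If one of its vertices does not cross $c$, then $\ell\geq d(x,c)+d(c,y)-2$, because $d(\tau_c^n(x),c)=d(x,c)$.
Otherwise, Lemma~\ref{lm: twisting}(a)--(c) gives
$\max\{\ell,1\}\geq d_c(\tau_c^n(x),y)\geq (n-2)-(2i(x,y)+3)\geq D$.
\end{proof}

\subsection{Handlebodies and Heegaard splittings}
A \emph{system} is a multicurve $\gamma=\{\gamma_1,\dots,\gamma_g\}$ that cuts $\Sigma_g$ into a sphere with $2g$ holes.
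It determines a handlebody $V_\gamma$ with boundary $\Sigma_g$, in which each $\gamma_j$ bounds a disk.
The curves that bound disks in $V_\gamma$ are its \emph{meridians}, and they form the set $K_\gamma$.
A \emph{Heegaard diagram} $(\Sigma_g,\alpha,\beta)$ consists of two systems and represents the oriented manifold $V_\alpha\cup_{\Sigma_g}V_\beta$.
(Diagrams with more than $g$ curves per side are allowed in~\cite{ennes}. We reduce to our case by deleting the curves dual to a spanning tree of the adjacency graph of the complementary pieces.)

The \emph{Hempel distance} of the diagram is $d(K_\alpha,K_\beta)=\min\{d(x,y):x\in K_\alpha,\ y\in K_\beta\}$.
The diagram is \emph{strongly irreducible} if this distance is at least $2$.

\begin{theorem}\label{th: hempel}
Let $M$ have a Heegaard diagram of Hempel distance $D\geq 3$.
Then $M$ is hyperbolic, and in particular irreducible \textup{(\cite{hempel,thompson} and geometrization~\cite{perelman})}.
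Moreover, every closed orientable incompressible surface in $M$ has genus at least $D/2$ \textup{(\cite{hartshorn})}.
\end{theorem}

\subsection{Quantum invariants}
Suppose that $M$ is obtained by surgery on a framed link $L\subset S^3$ with $\#L$ components, whose linking matrix has signature $\sigma$.
By definition~\cite[Section~II.2]{turaev},
\begin{equation}\label{eq: RT}
\RT{M}=\Delta^{\sigma}\,\mathcal{D}^{-\sigma-\#L-1}\,\{L\}.
\end{equation}
Here $\Delta$ and $\mathcal D$ are nonzero constants of $\calC$, and $\{L\}$ is a sum over the colorings of the components of $L$ by simple objects.
Raising by one the framing of a component of color $j$ multiplies the corresponding term by a scalar $\theta_j$.
\emph{Vafa's theorem}~\cite{vafa,etingof} states that there is a positive integer $N$ with $\theta_j^N=1$ for all $j$.
As in~\cite{ennes}, we call $N$ a \emph{Vafa constant} of $\calC$.
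The following consequence is standard in spirit; compare~\cite{gilmer}.

\begin{lemma}\label{lm: vafa}
Let $c$ be a separating curve and $n$ a multiple of $N$.
Applying $\tau_c^n$ to either system of a Heegaard diagram preserves the RT invariant and the first homology of the manifold.
\end{lemma}

\begin{proof}
The twist changes the manifold $M$ by $\pm1/n$ surgery on $c$, relative to the framing given by $\Sigma_g$~\cite{lickorish}.
Present $M$ by a framed link $L$ with linking matrix $A$, and move the framed knot $c$ into $S^3-L$.
By the slam-dunk move~\cite[Section~5.3]{gompf}, the new manifold is presented by $L_n=L\cup c\cup\mu$, where $\mu$ is a small circle around $c$ with framing $\mp n$.
The link $L_0$ presents $M$, and $\{L_n\}=\{L_0\}$ by Vafa's theorem.

Since $c$ separates $\Sigma_g$, its framing longitude is null-homologous in $M-c$.
This means that, in the linking matrix of $L\cup c$, the row of $c$ is an integer combination of the other rows.
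The linking matrix of $L_n$ is thus congruent over $\Z$ to
$A\oplus\left(\begin{smallmatrix}0&1\\1&\mp n\end{smallmatrix}\right)$.
Neither its signature nor its cokernel, which is the first homology, depends on $n$.
We conclude by~\eqref{eq: RT}.
\end{proof}

\begin{remark}
In~\cite{ennes}, invariance is stated for all curves $c$.
With the normalization~\eqref{eq: RT}, a nonseparating twist can change the invariant by a phase.
For example, the unknots with framings $0$ and $N$ give the values $1$ and $\Delta/\mathcal D$.
We twist the diagram only about separating curves in order to get exact equality.
\end{remark}

\subsection{Data structure}
We use the input model of~\cite{ennes}.
The surface comes with a triangulation $T$ having $|T|$ triangles.
A (multi)curve $x$ transverse to $T$ is given by its \emph{intersection words}, which list the edges met along each component, and its \emph{complexity} $\|x\|$ is their total length.
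The complexity of a diagram is $m=\|\alpha\|+\|\beta\|$.
We always cyclically reduce the words.
Then $x$ is \emph{normal}, and can be drawn, in polynomial time, as $\|x\|$ disjoint straight segments in the triangles.
These segments cut the triangles into $|T|+\|x\|$ \emph{cells}.
The \emph{dual graph} of $\Sigma_g-x$ has a vertex in each cell and an edge across each piece of an edge of $T$.

\section{Algorithms for curves on handlebodies}\label{sec: algorithms}

\subsection{Basic operations}
We need two routine constructions; see~\cite{schaefer} for a much more efficient version of the first.

\begin{lemma}\label{lm: operations}
Let $x$ and $y$ be multicurves, $s$ a curve, and $n\geq 1$.
\begin{itemize}
\item[(a)] We have $i(x,y)\leq\|x\|\|y\|$, and one can compute $\tau_y^n(x)$ with complexity at most $2n\|x\|\|y\|^2$.
\item[(b)] One can compute a separating curve $u$ with $i(u,s)=0$ and $\|u\|=O(|T|+\|s\|)$.
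\end{itemize}
The running times are polynomial in $|T|$, $n$, and the complexities of the given curves.
\end{lemma}

\begin{proof}
(a) Drawn with straight segments in general position, $x$ and $y$ meet at most $\|x\|\|y\|$ times.
At each of these points, insert in the word of $x$ the $n$ turns around a component of $y$ prescribed by the twist.

(b) If the dual graph of $\Sigma_g-s$ is disconnected, take $u=s$.
Otherwise, a simple path in this graph joins the two sides of a segment of $s$, and closes up to a curve $s^*$ meeting $s$ once.
Let $u$ be the boundary of a thin neighborhood of $s\cup s^*$.
It bounds a one-holed torus, so it is separating, and it is essential because $g\geq2$.
\end{proof}

\subsection{Anchors}
We now describe the curves about which a handlebody will be twisted.

\begin{definition}[Anchor]
A curve $a$ is an \emph{anchor} for a system $\gamma$ if every meridian of $V_\gamma$ crosses $a$, and $d_a(x,x')\leq 8$ for all $x,x'\in K_\gamma$.
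\end{definition}

\begin{proposition}\label{prop: anchor}
Given a system $\gamma$, one can compute in polynomial time an anchor $a$ for $\gamma$ with $\|a\|=O(|T|+\|\gamma\|)$.
\end{proposition}

\begin{proof}
Let $P$ be $\Sigma_g$ cut along $\gamma$.
Take a spanning tree of its dual graph, choose a point on each $\gamma_j$, and attach to the tree a leg to each of the two copies of this point in $\partial P$.
The frontier of a thin neighborhood of the resulting tree consists of $2g$ disjoint arcs, which join the $2g$ boundary circles of $P$ in a single cycle.
We call these arcs the \emph{necklace}.
In $\Sigma_g$, they close up to disjoint loops, with two strands through each $\gamma_j$.

Consider each $\gamma_j$ in turn.
If its two strands belong to different loops, slide the two arc ends around one copy of $\gamma_j$ until they have exchanged places.
This isotopy of the necklace in $P$ merges the two loops, and adds at most $\|\gamma_j\|$ to the complexity.
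In the end, consecutive arcs of the necklace always belong to the same loop.
We thus have a single loop $a$, of complexity $O(|T|+\|\gamma\|)$.

Every arc of the necklace joins distinct circles, so $a$ forms no bigon with $\gamma$.
Hence $a$ is essential, and after an isotopy of $\Sigma_g$ we may assume that $a$ and $\gamma$ are both geodesic~\cite[Proposition~1.7 and Lemma~2.9]{farb}.
It suffices to show that every $x\in K_\gamma$ crosses $a$ and satisfies $d_a(x,\gamma_1)\leq 2$.

Suppose first that $x$ does not cross $\gamma$.
Then $x$ is some $\gamma_j$ or lies inside $P$, which the necklace cuts into two disks.
Either way $x$ crosses $a$, and Lemma~\ref{lm: twisting}(a) applies.

Suppose now that $x$ crosses $\gamma$.
In $V_\gamma$, choose a disk bounded by $x$ that meets the disks bounded by $\gamma$ only in arcs.
An outermost arc cuts off a \emph{wave}: a subarc $w$ of $x$, properly embedded in $P$, with both ends on the same boundary circle $B$.
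The $2g-2$ arcs of the necklace that avoid $B$ join the other circles in a chain, so they cut $P$ into an annulus.
The geodesic arc $w$ cannot be homotoped into $B$ with its ends fixed, so it crosses one of these arcs, say $e$.

Lift this crossing to arcs $\tilde w\subset X$ and $\tilde e\subset\tilde a$, where $X$ and $\tilde a$ are lifts of $x$ and $a$.
Both arcs lie in one lift $\tilde P$ of $P$, a convex region bounded by lifts of $\gamma$.
The ends of $\tilde w$ lie on boundary lines $G_-$ and $G_+$ that cover $B$.
Since $\tilde a\cap\tilde P=\tilde e$ and $e$ avoids $B$, these lines are disjoint from $\tilde a$, and they lie on opposite sides of it.
A lift of $\gamma_1$ that crosses $\tilde a$ therefore stays strictly between $G_-$ and $G_+$.
It also misses $\tilde w$, and so it misses $X$.
By (S1), the slope of $X$ is within $1$ of every slope of $\gamma_1$, and Lemma~\ref{lm: twisting}(a) gives $d_a(x,\gamma_1)\leq2$.
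\end{proof}

\section{Restricting the topology with two twists}\label{sec: main}
We first produce a curve far from a given anchor, and turn it into a separating anchor far from any prescribed curve.
We then show that twisting about two distant anchors makes the Hempel distance large.

\begin{lemma}\label{lm: far curve}
Given a system $\gamma$, the anchor $a$ of Proposition~\ref{prop: anchor}, and an integer $D\geq 2$, one can compute a curve $s$ with $d(a,s)\geq D$ in time $(|T|+\|\gamma\|)^{O(D)}$.
\end{lemma}

\begin{proof}
Let $s_0=\tau_\gamma(a)$.
By~\cite[Proposition~3.4]{farb}, every curve $z$ satisfies
\[
i(s_0,z)+i(a,z)\geq \sum_{j} i(a,\gamma_j)\,i(\gamma_j,z).
\]
If $z$ crosses $\gamma$, the right side is positive.
If not, $z$ is a meridian and crosses $a$.
Thus every curve crosses $a$ or $s_0$, that is, $d(a,s_0)\geq3$.

Define $s_{j+1}=\tau_{s_j}^{n_j}(a)$, with $n_j=2^{j+1}+7$.
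Corollary~\ref{cor: detour} gives
\[
d(a,s_{j+1})\geq\min\{2^{j+1}+2,\ 2d(a,s_j)-2\},
\]
so $d(a,s_j)\geq 2^j+2$ by induction.
We take $s=s_r$ with $r=\lceil\log_2D\rceil$.

By Lemma~\ref{lm: operations}(a), $\log\|s_{j+1}\|\leq 2\log\|s_j\|+\log(2n_j\|a\|)$.
Dividing by $2^{j+1}$ and summing gives $2^{-j}\log\|s_j\|\leq\log\|s_0\|+\log\|a\|+O(1)$ for all $j$.
As $2^r<2D$, all the curves computed have complexity $(|T|+\|\gamma\|)^{O(D)}$, and the time bound follows.
\end{proof}

\begin{proposition}\label{prop: far anchor}
Given a system $\gamma$, a curve $t$, and an integer $D\geq2$, one can compute a separating anchor $c$ for $\gamma$ with $d(c,t)\geq D$, in time $(|T|+\|\gamma\|)^{O(D)}\|t\|^{O(1)}$.
\end{proposition}

\begin{proof}
Let $a$ be the anchor of Proposition~\ref{prop: anchor}.
Lemma~\ref{lm: far curve}, applied with $D+3$, and Lemma~\ref{lm: operations}(b) give a separating curve $u$ with $d(a,u)\geq D+2$.
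Set
\[
c=\tau_a^n(u),\qquad n=D+18+2\|u\|(\|t\|+\|\gamma\|).
\]
This curve is separating, and Lemma~\ref{lm: operations}(a) computes it in the stated time.
By Corollary~\ref{cor: detour}, $d(c,t)\geq D$.
For every $x\in K_\gamma$, Lemma~\ref{lm: twisting}(b) and (c) give
\[
d_a(x,c)\geq d_a(u,c)-d_a(u,\gamma_1)-d_a(\gamma_1,x)\geq (n-2)-(2i(u,\gamma_1)+3)-8>4.
\]
By Lemma~\ref{lm: twisting}(d), $x$ crosses $c$ and $d_c(x,a)\leq4$.
Hence $c$ is an anchor.
\end{proof}

\begin{proposition}\label{prop: two twists}
Let $D\geq 2$, and let $a$ and $b$ be anchors for $\alpha$ and $\beta$, respectively, with $d(a,b)\geq D+2$.
If $n\geq D+18+2i(\alpha_1,b)+2i(\beta_1,a)$, then the diagram $(\Sigma_g,\tau_a^n(\alpha),\tau_b^n(\beta))$ has Hempel distance at least $D$.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be meridians for $\tau_a^n(\alpha)$ and $\tau_b^n(\beta)$, respectively, and write $x=\tau_a^n(x')$ with $x'\in K_\alpha$.
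Then $x$ crosses $a$, and Lemma~\ref{lm: twisting}(b) and (c) give
\[
d_a(x,b)\geq d_a(x,x')-d_a(x',\alpha_1)-d_a(\alpha_1,b)\geq (n-2)-8-(2i(\alpha_1,b)+3)\geq D+5.
\]
In the same way, $y$ crosses $b$ and $d_b(y,a)\geq D+5$.

Suppose that a path of length less than $D$ joins $x$ to $y$.
Since $d(a,b)\geq D+2$, the path cannot come within distance $1$ of both $a$ and $b$.
By symmetry, we may assume that all its vertices cross $a$.
Then $d_a(x,y)\leq D$ by Lemma~\ref{lm: twisting}(a), so $d_a(y,b)\geq5$.
Lemma~\ref{lm: twisting}(d) now gives $d_b(y,a)\leq 4$, a contradiction.
\end{proof}

We can now prove the detailed form of Theorem~\ref{th: intro}.

\begin{theorem}\label{th: main}
There is a deterministic algorithm with the following properties.
Its input is a Heegaard diagram $(\Sigma_g,\alpha,\beta)$ of a closed 3-manifold $M$, of complexity $m$ with respect to a triangulation $T$, and two positive integers $k$ and $N$.
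In time $N^{O(1)}(m+|T|)^{O(k)}$, it outputs one strongly irreducible diagram, of genus $g$ or $g+1$ as desired, of a manifold $M'$ such that
\begin{itemize}
\item $M'$ is hyperbolic and contains no closed orientable incompressible surface of genus at most $2k$;
\item $\RT{M'}=\RT{M}$ for every modular category $\calC$ with Vafa constant $N$;
\item $H_1(M';\Z)\cong H_1(M;\Z)$.
\end{itemize}
\end{theorem}

\begin{proof}
If genus $g+1$ is desired, first stabilize the diagram inside one triangle.
This does not change $M$, and multiplies $m+|T|$ by at most a constant.

Let $D=4k+3$.
Apply Proposition~\ref{prop: far anchor} to $\beta$, with $t=\beta_1$ and distance $2$, to get a separating anchor $b$ for $\beta$.
Apply it to $\alpha$, with $t=b$ and distance $D+2$, to get a separating anchor $a$ for $\alpha$ with $d(a,b)\geq D+2$.
Output
\[
\bigl(\Sigma_g,\ \tau_a^n(\alpha),\ \tau_b^n(\beta)\bigr),\qquad n=N\bigl(D+18+2\|\alpha\|\|b\|+2\|\beta\|\|a\|\bigr).
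\]
The running time follows from Proposition~\ref{prop: far anchor} and Lemma~\ref{lm: operations}(a).
By Proposition~\ref{prop: two twists}, the Hempel distance is at least $4k+3$.
The diagram is therefore strongly irreducible, and Theorem~\ref{th: hempel} gives the first item.
Two applications of Lemma~\ref{lm: vafa} give the other two.
\end{proof}

\begin{remark}
The degree of the running time is $O(k)$, compared with $O(k^{\log_2 3})$ in~\cite{ennes}.
Exponential growth in $k$ cannot be avoided for diagrams of distance $k$ given by intersection words, since $d(x,y)\leq 2+2\log_2 i(x,y)$ whenever $x$ crosses $y$~\cite[Lemma~2.1]{hempel}.
\end{remark}

\section{Computational consequences for quantum invariants}\label{sec: reduction}
The reduction of~\cite{ennes} produces three diagrams, only one of which is known to have the required properties.
The hardness results there accordingly assume an oracle that stays silent on all other inputs.
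With a single output, this assumption can be dropped.

\begin{corollary}
Fix a modular category $\calC$ and $k\geq1$.
Computing $\RT{M}$ from a Heegaard diagram, or approximating it in any sense that depends only on its value, reduces in polynomial time, with one query, to the same problem under the following promise: the diagram is strongly irreducible, and $M$ is hyperbolic with no closed orientable incompressible surface of genus at most $2k$.
\end{corollary}

\begin{proof}
The output of Theorem~\ref{th: main} satisfies the promise and has the same invariant as the input.
\end{proof}

For example, value-distinguishing approximation of the $SO_r(3)$-RT invariant, for a prime $r\geq5$, is \#\texttt{P}-hard under Cook--Turing reductions~\cite{alagic}, including for inputs given as diagrams~\cite[Section~5.1]{ennes}.
It remains so under this promise.

\end{document}
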